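\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Complete designable integrability]{Complete designable integrability and two kinds of rogue waves of the general derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The variable coefficient derivative nonlinear Schr\"odinger equation (VCDNLSE) is known to be integrable when its coefficients are designed so that an explicit transformation makes them constant. We prove the converse. For arbitrary smooth coefficients depending on space and time, with non-vanishing dispersion and self-steepening, a single local conservation law of order at least three forces such a transformation to exist. Order two is not enough. The theorem covers the Kaup--Newell, Chen--Lee--Liu and Gerdjikov--Ivanov types at once, and it allows any potential, gain and non-derivative nonlinearity. For the VCDNLSE of Xu, He and Wang we list all integrable coefficients in closed form, and we show that one symmetry of order at least four gives the same list. The list is then used to design rogue waves with vanishing and non-vanishing boundary conditions, and to find a limit of such design.
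\end{abstract}

\noindent{\bf PACS numbers}: 02.30.Ik, 05.45.Yv, 42.81.Dp, 52.35.Bj

\section{Introduction}

Derivative nonlinear Schr\"odinger equations model Alfv\'en waves in a magnetized plasma \cite{Mj} and the self-steepening of short pulses in a fiber \cite{AL}. The three classical versions belong to one family \cite{Ku84,CC},
\begin{equation}\label{kundu}
iQ_T+Q_{XX}+i(b+1)|Q|^2Q_X+ibQ^2\bar Q_X+\tfrac14 b(b-1)|Q|^4Q=0,
\end{equation}
where $b$ is a real constant. For $b=1$ this is the Kaup--Newell equation \cite{KN}, called the DNLSE below. For $b=0$ it is the Chen--Lee--Liu equation \cite{CLL}, and for $b=-1$ the Gerdjikov--Ivanov equation \cite{GI}. Their rational solitons and rogue waves are well studied \cite{XHW11,GLL,YCY}.

In an inhomogeneous medium the coefficients vary. Xu, He and Wang \cite{XHW} considered the VCDNLSE
\begin{equation}\label{vc}
i\psi_t+\beta\psi_{xx}+K|\psi|^2\psi+i\gamma(|\psi|^2\psi)_x+i\Gamma\psi=0
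\end{equation}
with real functions $\beta,K,\gamma,\Gamma$ of $x$ and $t$. They found a family of coefficients, containing one arbitrary function, for which a transformation
\begin{equation}\label{tr}
\psi=Q(X,T)\,p(x,t)\,e^{i\phi(x,t)},\qquad X=X(x,t),\quad T=T(t),
\end{equation}
leads to the DNLSE. This property is called designable integrability (DI) \cite{HL}, and it gave two kinds of rogue waves. Mahalov and Suslov \cite{MS} reduced a wider class, with quadratic potentials and quintic terms, to autonomous form. Russo and Choudhury \cite{RC} proposed Lax pairs for equations in which $\beta$ and $\gamma$ depend on $x$.

These works give sufficient conditions, and each starts from an ansatz for the transformation or the Lax pair. Necessary conditions are known in neighbouring cases. With constant coefficients, the Painlev\'e test selects the quintic term of eq.~\eqref{kundu} \cite{CC}. Autonomous systems of Schr\"odinger type with higher conservation laws were classified in \cite{MiSh,MSY}. For the cubic equation without derivative nonlinearity, the Painlev\'e test with variable coefficients was carried out in \cite{OG}; see also \cite{Ku09}. We know of no earlier necessary and sufficient criterion for derivative equations with arbitrary variable coefficients.

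Here we prove such a criterion. One conservation law of higher order than the energy already implies DI, and no ansatz is made for that law. We use the formal diagonalization and formal conservation laws of Mikhailov, Shabat and Yamilov \cite{MiSh,MSY}. The new work is to solve the resulting conditions when the equation and the law depend explicitly on $x$ and $t$, using only one law, of the lowest possible order.

Section 2 contains the classification, its proof and two examples. Section 3 applies it to rogue waves, and section 4 concludes.

\section{General Method}

Let $I$ and $J$ be open intervals containing $0$. On $I\times J$ consider
\begin{equation}\label{gen}
i\psi_t+\beta\psi_{xx}+i\alpha\psi_x+i\gamma_1|\psi|^2\psi_x+i\gamma_2\psi^2\bar\psi_x+W(x,t,|\psi|^2)\psi=0 .
\end{equation}
Here $\beta(x,t)$ is real, while $\alpha(x,t)$, $\gamma_1(x,t)$, $\gamma_2(x,t)$ and $W$ may be complex. All are smooth, and we assume that
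\[
\beta\ne0,\qquad \gamma_1\neq\gamma_2\qquad\text{everywhere}.
\]
Eq.~\eqref{vc} is the case $\alpha=0$, $\gamma_1=2\gamma$, $\gamma_2=\gamma$, $W=K|\psi|^2+i\Gamma$. Raman terms and saturable nonlinearities are also included.

A \emph{differential function} is a smooth function of $x$, $t$ and finitely many of $\psi,\bar\psi,\psi_x,\bar\psi_x,\dots$, defined for all their values. Let $D$ and $D_t$ be the total derivatives in $x$ and $t$, with $\psi_t$ eliminated by the equation. We write $Z\equiv0$ if $Z=D\Sigma$ for some differential function $\Sigma$.

A \emph{conservation law} is a real differential function $P$ with $D_tP\equiv0$. Its \emph{order} is that of the highest derivative in $\delta P/\delta\bar\psi$, so mass, momentum and energy have orders $0$, $1$ and $2$. A \emph{symmetry} is a differential function that solves the linearized equation, and its order is that of its highest derivative. Invertible transformations \eqref{tr} preserve both notions and their orders.

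We first remove the linear first-order term. Put $\epsilon=\operatorname{sgn}\beta$ and
\[
\tilde t=\epsilon t,\quad \tilde x=\int_0^x|\beta|^{-1/2}dx,\quad \psi=zu,\quad
\frac{2z_x}{z}=-\frac{\tilde x_{xx}}{\tilde x_x}-\frac i\beta\Big(\alpha+\frac{\tilde x_t}{\tilde x_x}\Big),
\]
with $z(x,t)\neq0$. After the tildes are dropped, eq.~\eqref{gen} takes the \emph{normal form}
\begin{equation}\label{nf}
u_t=iu_{xx}+f\rho u_x+gu^2\bar u_x+h(x,t,\rho)u,\qquad \rho=|u|^2 .
\end{equation}
In terms of the old variables,
\begin{equation}\label{fgh}
\begin{aligned}
(f,g)&=-\epsilon\tilde x_x|z|^2(\gamma_1,\gamma_2),\\
h&=\epsilon\Big[\frac{i\beta z_{xx}-\alpha z_x-z_t}{z}-(\gamma_1\bar zz_x+\gamma_2z\bar z_x)\rho+iW(x,t,|z|^2\rho)\Big].
\end{aligned}
\end{equation}
The function $m=f-g$ never vanishes. Each time slice of the new domain is an interval containing $x=0$.

\begin{theorem}\label{T1}
The following properties of eq.~\eqref{gen} are equivalent.
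\begin{itemize}
\item[(a)] It has a conservation law of some order $n\ge3$.
\item[(b)] In the normal form, $f$ and $g$ are real functions of $t$ alone, $b=g/m$ is constant, and
\[
h=-\frac{m_t}{2m}+i\Big[V+m\ell\rho+\tfrac14g(2g-f)\rho^2\Big],
\]
where $V(x,t)$ and $\ell(x,t)$ are real and satisfy
\[
\ell_{xx}=0,\qquad \ell_t-2\ell\ell_x+V_x=0 .
\]
\item[(c)] An invertible transformation \eqref{tr} maps it to eq.~\eqref{kundu}.
\item[(d)] It has a conservation law of every order $n\ge3$.
\end{itemize}
When they hold, the law of order $n\geq3$ is unique up to a constant factor and laws of lower order.
\end{theorem}

\begin{theorem}\label{T2}
Let $\beta\gamma\ne0$ on $I\times J$. The following properties of eq.~\eqref{vc} are equivalent.
\begin{itemize}
\item[(a)] It has a conservation law of order at least $3$.
\item[(b)] It has a symmetry of order at least $4$.
\item[(c)] There are a function $r(t)\neq0$ and constants $c_0,c_1$ such that
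\begin{equation}\label{list}
\beta=\beta(t),\qquad \gamma=r\beta,\qquad K=\gamma\,\frac{c_1x+c_0}{2w},\qquad \Gamma=\frac{r_t}{2r},
\end{equation}
where $\tau=\int_0^t\beta\,dt$ and $w=1+c_1\tau>0$ on $J$.
\end{itemize}
\end{theorem}

The reduction (b)$\Rightarrow$(c) in Theorem~\ref{T1} is of the kind given in \cite{XHW,MS}. The main point is (a)$\Rightarrow$(b), which occupies Steps 1--5.

\subsection*{Proof of Theorem \ref{T1}}
Put $j=\im(\bar uu_x)$ and $\rho_x=D\rho$. Subscripts on functions of $(x,t,\rho)$ denote partial derivatives. For such a function $c$ we have $c\rho_x\equiv-\int_0^\rho c_x\,d\rho$, and a function of $(x,t)$ alone is $\equiv0$.

We shall use the following test. If $a_1,a_2,a_3$ are functions of $(x,t,\rho)$, then
\begin{equation}\label{test}
a_1j\rho_x+a_2j+a_3\equiv0\quad\Longrightarrow\quad a_1=a_2=\partial_\rho a_3=0 .
\end{equation}
Indeed, the left side has order one, so it equals $D\Sigma$ with $\Sigma$ of order zero. With $u=\sqrt\rho\,e^{i\varphi}$ we have $D\Sigma=\Sigma_x+\Sigma_\rho\rho_x+\Sigma_\varphi j/\rho$. Hence $a_1=\Sigma_\rho=0$, $\Sigma_\varphi=a_2\rho$ and $a_3=\Sigma_x$. Periodicity of $\Sigma$ in $\varphi$ gives $a_2=0$.

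\medskip\noindent{\bf Step 1. Diagonalization.}
The linearization of eq.~\eqref{nf} and its conjugate is
\[
\mathcal F=\begin{pmatrix}L&M\\ \bar M&\bar L\end{pmatrix},\qquad L=iD^2+AD+C,\quad M=BD+E,
\]
where a bar conjugates coefficients and
\[
A=f\rho,\quad B=gu^2,\quad C=f\bar uu_x+2gu\bar u_x+(\rho h)_\rho,\quad E=fuu_x+h_\rho u^2 .
\]
We work with formal series in $D^{-1}$, multiplied by the Leibniz rule. The symbol $O(D^k)$ stands for a series of order at most $k$, and $\dagger$ is the formal adjoint. In this step a prime denotes $D$ applied to a coefficient.

Define $Y=\sum_{k\ge1}y_kD^{-k}$ and $\Phi$ by
\begin{equation}\label{ric}
\Phi=L+MY,\qquad D_tY+Y\Phi-\bar LY=\bar M .
\end{equation}
The coefficient of $D^{2-k}$ in the second equation expresses $2iy_k$ through $y_1,\dots,y_{k-1}$, so $Y$ exists. In particular $2iy_1=\bar B$, and
\[
\Phi=iD^2+AD+\Phi_0+\Phi_1D^{-1}+\Phi_2D^{-2}+\cdots,\qquad \Phi_0=C-\tfrac i2|B|^2 .
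\]
Eq.~\eqref{ric} says that
\begin{equation}\label{diag}
\mathcal F\mathcal T-D_t\mathcal T=\mathcal T\mathcal F_0,\qquad
\mathcal T=\begin{pmatrix}1&\bar Y\\ Y&1\end{pmatrix},\quad \mathcal F_0=\begin{pmatrix}\Phi&0\\0&\bar\Phi\end{pmatrix}.
\end{equation}

When $f$ is real, the next two coefficients of eq.~\eqref{ric} are
\[
2i(y_2+y_1')=\bar E,\qquad
2i(y_3+y_2')=-iy_1''+(Ay_1)'-(\Phi_0-\bar C)y_1-D_ty_1 .
\]
Since $\Phi_k=B(y_{k+1}+y_k')+Ey_k$ for $k\geq1$, we obtain $\Phi_1=-i\re(B\bar E)$ and
\[
\Phi_2=-\frac B4\big[-i\bar B''+(A\bar B)'-(\Phi_0-\bar C)\bar B-D_t\bar B\big]+\frac{E(\bar E-\bar B')}{2i}.
\]
Here $\Phi_0-\bar C$ is imaginary, and $\im(B\bar B'')\equiv0$.

We use Weyl symbols. The operator $aD^k$ has the symbol $a(i\xi)^k-\frac k2a'(i\xi)^{k-1}+\cdots$, and taking the adjoint conjugates the symbol. The product of symbols $a$ and $c$ is
\[
\sum_{k,l\ge0}\frac{(-1)^l}{(2i)^{k+l}k!\,l!}\,(\partial_\xi^kD^la)(\partial_\xi^lD^kc).
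\]
Write the symbol of $\Phi$ as $\sigma-i\omega$ with $\sigma,\omega$ real. In general $\omega=\xi^2+O(\xi)$ and $\sigma=-\im(A)\xi+O(1)$. For real $f$ the formulas above give
\[
\omega=\xi^2-A\xi+\omega_0+O(\xi^{-2}),\qquad \sigma=\sigma_0+\sigma_1\xi^{-1}+\sigma_2\xi^{-2}+\cdots,
\]
with $\sigma_2=-\re\Phi_2$ and
\begin{equation}\label{sym}
\begin{gathered}
\omega_0=-\im C+\tfrac12|B|^2,\qquad \sigma_0=\re C-\tfrac12A',\qquad \sigma_1=-\re(B\bar E),\\
2\sigma_2\equiv\tfrac14A'|B|^2-\tfrac14D_t|B|^2+\im(E\bar B').
\end{gathered}
\end{equation}

\medskip\noindent{\bf Step 2. The Hessian of the conservation law.}
Let $P$ be a law of order $n\ge3$ for eq.~\eqref{nf}, and let $\chi=\delta P/\delta\bar u$. The column $\boldsymbol\chi=(\chi,\bar\chi)^{\rm T}$ satisfies $D_t\boldsymbol\chi+\mathcal F^\dagger\boldsymbol\chi=0$, and its linearization $\mathcal S$ is a self-adjoint operator of order $n$ \cite[Ch.~5]{Ol}. Linearizing this equation gives
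\[
D_t\mathcal S+\mathcal S\mathcal F+\mathcal F^\dagger\mathcal S=-\mathcal R ,
\]
where $\mathcal R$ is the linearization of $\mathcal F^\dagger\boldsymbol\chi$ with $\boldsymbol\chi$ held fixed. The first component of $\mathcal F^\dagger\boldsymbol\chi$ is $-iD^2\chi-D(\bar A\chi+B\bar\chi)+\bar C\chi+E\bar\chi$. Hence $\mathcal R=O(D)$, and for real $f,g$,
\begin{equation}\label{R}
\mathcal R_{11}=(f-2g)(u\bar\chi-\bar u\chi)D+O(1).
\end{equation}

Let $(S,N)$ be the first row of $\mathcal T^\dagger\mathcal S\mathcal T$. The second row is $(\bar N,\bar S)$. By eq.~\eqref{diag},
\begin{equation}\label{S}
D_tS+S\Phi+\Phi^\dagger S=-\mathcal R_{11}+O(1),\qquad D_tN+N\bar\Phi+\Phi^\dagger N=O(D).
\end{equation}
The leading term on the left of the second equation is that of $-2iND^2$, so $N=O(D^{-1})$. Therefore $S$ has order $n$, and it has the same leading coefficient as $\mathcal S_{11}$. Its symbol $s=s_0\xi^n+\cdots$ is real. The left side of the first equation has the symbol
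\begin{equation}\label{moyal}
D_ts+\omega_\xi Ds-s_\xi D\omega+2\sigma s+\cdots .
\end{equation}
The omitted terms come from $k+l=2,4,\dots$ in the products with $\sigma$, and from $k+l=3,5,\dots$ in the products with $\omega$.

The coefficient of $\xi^{n+1}$ gives $Ds_0=\im(f)\rho s_0$. If $s_0$ depended on $u$, $\bar u$ or their derivatives, the left side would contain a derivative that is absent on the right. So $s_0=s_0(x,t)$. Comparing powers of $\rho$, we get $s_0=s_0(t)$ and $s_0\im f=0$.

Eq.~\eqref{nf} is invariant under constant phase rotations of $u$. Averaging $P$ over them gives a conservation law with the same $s_0$ and the same order. We may therefore assume that $P$ is phase invariant. Differentiating this invariance gives
\begin{equation}\label{phase}
u\bar\chi-\bar u\chi\equiv0 .
\end{equation}

\medskip\noindent{\bf Step 3. Three conditions.}
We work on a maximal time interval $J_0$ on which $s_0\ne0$. There $f$ is real. Write
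\[
s=s_0(\xi^n+\theta\xi^{n-1}+\eta\xi^{n-2}+\eta_3\xi^{n-3}+\cdots),\qquad \mu=s_{0t}/s_0 .
\]
The omitted terms in \eqref{moyal} now start at $\xi^{n-2}$, with a combination of the total derivatives $s_0D^2\sigma_0$ and $s_0D^3A$. Since $n-1>1$, the coefficients of $\xi^n$ and $\xi^{n-1}$ vanish:
\begin{gather}
\mu+2\sigma_0+2D\theta+nDA=0,\label{I}\\
D_t\theta+(\mu+2\sigma_0)\theta+2D\eta-AD\theta+(n-1)\theta DA-nD\omega_0+2\sigma_1=0.\notag
\end{gather}
Put $\zeta=\eta-\frac12\theta^2$ and eliminate $\mu+2\sigma_0$. The second equation becomes
\begin{equation}\label{II}
D_t\theta+D(2\zeta-A\theta-n\omega_0)+2\sigma_1=0 .
\end{equation}
Up to total derivatives, one of which is $2D\eta_3$, the coefficient of $s_0\xi^{n-2}$ is
\[
D_t\eta+(\mu+2\sigma_0)\eta-AD\eta+(n-2)\eta DA-(n-1)\theta D\omega_0+2\sigma_1\theta+2\sigma_2 .
\]
Eliminate $\mu+2\sigma_0$, subtract $\theta$ times eq.~\eqref{II}, and integrate by parts. For $n\ge4$ this yields
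\begin{equation}\label{III}
D_t\zeta+AD\zeta+\theta D\omega_0+2\sigma_2\equiv0 .
\end{equation}
For $n=3$ there is a further contribution from $\mathcal R_{11}$. Step 4 uses only eqs.~\eqref{I} and \eqref{II}, and it shows that $f$ and $g$ are real functions of $t$. By eqs.~\eqref{R} and \eqref{phase}, this contribution is then a total derivative. So eq.~\eqref{III} holds for $n=3$ too.

\medskip\noindent{\bf Step 4. The first two conditions.}
By eq.~\eqref{I}, $\sigma_0\equiv0$. Since $\bar uu_x=\frac12\rho_x+ij$, eq.~\eqref{sym} gives
\[
\sigma_0=\re(g)\rho_x+2\im(g)j+(\rho\re h)_\rho-\tfrac12f_x\rho .
\]
The test \eqref{test} shows that $g$ is real and that
\[
\re h=h_0(x,t)+\tfrac14(f+2g)_x\rho,\qquad \sigma_0=D(g\rho)+h_0 .
\]
Integrating eq.~\eqref{I}, we find
\begin{equation}\label{theta}
\theta=-\kappa\rho+\theta_0(x,t),\qquad \kappa=\tfrac n2f+g,\qquad \theta_{0x}=-h_0-\tfrac12\mu .
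\end{equation}
For a function $a(x,t)$ write $\dot a=a_t+2h_0a$. We have
\begin{equation}\label{mass}
D_t\rho=-2Dj+(f+g)\rho\rho_x+2\rho\re h
\end{equation}
and $-2\sigma_1=fg\rho\rho_x+\frac12g(f+2g)_x\rho^2$. Thus eq.~\eqref{II} implies
\[
0\equiv D_t(\kappa\rho)-2\sigma_1\equiv2\kappa_xj+\dot\kappa\rho+\tfrac12\big[(\kappa+2g-f)g_x-(f+g)\kappa_x\big]\rho^2 .
\]
Hence $\kappa_x=\dot\kappa=0$ and $(\kappa+2g-f)g_x=0$.

Suppose that $g_x\ne0$ on an open set. There $\kappa+2g-f=0$, so $f_x=2g_x$ and $\kappa_x=(n+1)g_x\neq0$, a contradiction. Therefore
\[
f_x=g_x=0,\qquad \re h=h_0(x,t),\qquad \dot\kappa=0 .
\]

\medskip\noindent{\bf Step 5. The third condition.}
Put $H=\im h$, $\nu=f-2g$ and $\Omega=(\rho H)_\rho-\frac12g^2\rho^2$. Eqs.~\eqref{sym}, \eqref{theta} and \eqref{mass} now give
\begin{gather*}
\omega_0=-\nu j-\Omega,\qquad 2\sigma_1=-D(\tfrac12fg\rho^2),\qquad
2\sigma_2\equiv-\tfrac14D_t(g^2\rho^2)+g\rho H_\rho\rho_x,\\
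D_t\theta=\kappa D\big(2j-\tfrac12(f+g)\rho^2\big)+\theta_{0t}.
\end{gather*}
Eq.~\eqref{II} integrates to $\zeta=\frac14g^2\rho^2-\lambda j+U$, where $\lambda=\kappa+\frac n2\nu$ and
\begin{equation}\label{U}
U=\tfrac n8(2g^2-fm)\rho^2+\tfrac12f\theta_0\rho-\tfrac n2(\rho H)_\rho+\tfrac12\eta_0(x,t),\qquad \eta_{0x}=-\theta_{0t}.
\end{equation}
Eq.~\eqref{III} becomes
\[
D_t(U-\lambda j)-f\rho_x(U-\lambda j)+(\nu j+\Omega)(\theta_{0x}-\kappa\rho_x)+g\rho H_\rho\rho_x\equiv0 .
\]
From eq.~\eqref{nf},
\begin{align*}
D_tj&\equiv2\im(u_xD_t\bar u)\equiv2gj\rho_x+2h_0j-H\rho_x,\\
D_tU&\equiv U_t+2jD(U_\rho)+(f+g)\rho U_\rho\rho_x+2h_0\rho U_\rho .
\end{align*}
Substituting these, we arrive at
\begin{equation}\label{key}
\big(2U_{\rho\rho}+\tfrac n2\nu^2\big)j\rho_x+\big(2U_{\rho x}+\nu\theta_{0x}-\dot\lambda\big)j+Z\equiv0,
\end{equation}
where
\[
Z=U_t+2h_0\rho U_\rho+\theta_{0x}\Omega+\big[\lambda H+(f+g)\rho U_\rho-fU-\kappa\Omega+g\rho H_\rho\big]\rho_x .
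\]

Apply the test \eqref{test}. The first coefficient gives $U_{\rho\rho}=-\frac n4\nu^2$. By eq.~\eqref{U} this means $(\rho H)_{\rho\rho\rho}=-\frac32g\nu$. So there are real functions $V(x,t)$ and $k(x,t)$ with
\begin{align*}
H&=V+k\rho-\tfrac14g\nu\rho^2,\\
U&=-\tfrac n8\nu^2\rho^2+(\tfrac12f\theta_0-nk)\rho+\tfrac12(\eta_0-nV).
\end{align*}
Put $\Delta=m\theta_{0x}-nk_x$. Since $f+\nu=2m$ and $\dot\kappa=0$, the second coefficient gives
\[
2\Delta=\dot\lambda=\tfrac n2\dot\nu .
\]
Integrating the $\rho_x$ term of $Z$ by parts, and using $\lambda-2\kappa+g=-ng$, we get
\[
Z\equiv-\big(\tfrac n4\nu\dot\nu+g\Delta\big)\rho^2+\big(\tfrac12\dot f\theta_0-n\dot k+2k\theta_{0x}-nmV_x\big)\rho .
\]
Both coefficients must vanish. The first one reads $\frac n4(\nu+g)\dot\nu=\frac n4m\dot\nu=0$. As $m\ne0$, we have $\dot\nu=\Delta=0$. Since $2\kappa+\nu=(n+1)f$, it follows that $\dot f=\dot g=0$. Thus $h_0=-m_t/(2m)$, and $g/m$ is constant.

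Write $k=m\ell$. Then $\Delta=0$ means $\theta_{0x}=n\ell_x$. By eq.~\eqref{theta}, $\theta_{0x}$ depends only on $t$, so $\ell_{xx}=0$. Since $\dot k=m\ell_t$, the coefficient of $\rho$ gives $\ell_t-2\ell\ell_x+V_x=0$. This proves (b) on $J_0$. In addition,
\begin{equation}\label{ode}
s_{0t}=-2(h_0+n\ell_x)s_0 .
\end{equation}

On $J_0$ we have $h_0=\re h|_{\rho=0}$ and $\ell=\re(m^{-1}\im h_\rho)|_{\rho=0}$. So the coefficient in eq.~\eqref{ode}, taken at $x=0$, extends continuously to the whole time interval. Hence $s_0$ cannot vanish at an endpoint of $J_0$ inside that interval, and (b) holds everywhere. Eq.~\eqref{ode} also fixes $s_0$ up to a constant factor, which proves the uniqueness statement.

\medskip\noindent{\bf Step 6. The converse.}
Assume (b). The conditions on $\ell$ and $V$ allow us to solve
\[
\phi_x=-\ell,\qquad \phi_t=V-\ell^2,\qquad X_t=2\ell X_x,
\]
with $X=X_1(t)x+X_0(t)$ and $mX_1<0$. Put $T_t=X_1^2$ and $p=(-X_1/m)^{1/2}$, so that $p_t/p=\ell_x+h_0$. Substitute $u=pe^{i\phi}Q(X,T)$ in eq.~\eqref{nf}. The coefficients of $Q_X$, $Q$ and $|Q|^2Q$ are proportional to
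\[
X_t+2\phi_xX_1,\qquad h_0-\phi_{xx}-p_t/p+i(V-\phi_x^2-\phi_t),\qquad \phi_x+\ell .
\]
All three vanish, and what remains is eq.~\eqref{kundu} with $b=g/m$. This proves (c).

For every $n\geq1$, the DNLSE for a field $q$ has a conservation law $\re[\bar q(-iD)^nq]+P_n$. Here $P_n$ is a phase invariant polynomial with fewer than $n$ derivatives in each monomial, and the flux is phase invariant as well \cite{KN}. The gauge transformation $q=Q\exp\big(\frac{i(b-1)}2\int|Q|^2dX\big)$ maps eq.~\eqref{kundu} to the DNLSE \cite{Ku84}. So replacing $D^kq$ by $\big(D+\frac{i(b-1)}{2}|Q|^2\big)^kQ$ gives a law of eq.~\eqref{kundu} of the same shape, and its order is $n$. Hence (c) implies (d). Clearly (d) implies (a). \qed

\subsection*{Proof of Theorem \ref{T2}}
For eq.~\eqref{vc} we may take $|z|^2=|\beta|^{1/2}$ in eq.~\eqref{fgh}. Then
\begin{equation}\label{special}
f=2g=-2\epsilon\gamma,\qquad \re h_\rho=-\tfrac32\epsilon\gamma\,(|\beta|^{1/2})_x .
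\end{equation}
So either of (a) and (c) forces $\beta_x=\gamma_x=0$, the first by Theorem~\ref{T1}.

When $\beta_x=\gamma_x=0$, the change $t\mapsto\tau$ alone gives a normal form, with $f=2g=-2r$, $r=\gamma/\beta$ and $h=(iK\rho-\Gamma)/\beta$. Here $V=0$ and $\ell=-K/\gamma$. Condition (b) of Theorem~\ref{T1} becomes
\[
\Gamma=\frac{r_t}{2r},\qquad \frac K\gamma=\frac{k_1(\tau)x+k_0(\tau)}2,\qquad k_{1\tau}=-k_1^2,\quad k_{0\tau}=-k_0k_1 .
\]
The smooth solutions are $k_1=c_1/w$ and $k_0=c_0/w$ with $w>0$. Thus (a)$\Leftrightarrow$(c).

For the DNLSE, $\mathcal F=D\circ\mathcal H$ with $\mathcal H$ self-adjoint. Then $D_t\boldsymbol\chi=\mathcal HD\boldsymbol\chi$, so a law of order $n$ gives the symmetry $D\chi$ of order $n+1$. With Theorem~\ref{T1} this proves (a)$\Rightarrow$(b).

Conversely, let $\mathcal G$ be the linearization of a symmetry of order $n\ge4$ and its conjugate, in the normal form \eqref{special}. Then $D_t\mathcal G+[\mathcal G,\mathcal F]=O(D)$. As in Step 2, the off-diagonal entries of $\mathcal T^{-1}\mathcal G\mathcal T$ are $O(D^{-1})$. Its first diagonal entry $\Lambda$ has order $n$ and satisfies
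\[
D_t\Lambda+[\Lambda,\Phi]=O(D).
\]
The symbol of the left side is \eqref{moyal} with $\sigma=0$ and a complex $\omega=\xi^2-A\xi+O(1)$. So the leading coefficient of the symbol of $\Lambda$ is a function $\Lambda_0(t)$. Where $\Lambda_0\neq0$, eqs.~\eqref{I} and \eqref{II} hold with $\sigma_0=\sigma_1=0$, and they give $D_t(g\rho)\equiv0$. By eq.~\eqref{mass} and the test \eqref{test}, $g_x=0$ and $\re h=-g_t/(2g)$.

Now use the formulas of Steps 3--5 with $n=0$, $s_0=g$ and $\theta_0=\eta_0=0$. That is, take $\theta=-g\rho$ and $\zeta=\frac14g^2\rho^2-gj$. Eqs.~\eqref{I} and \eqref{II} hold. In eq.~\eqref{key} we have $U=0$, $\lambda=\kappa=g$ and $\dot g=0$, so its left side is $\frac12g^3\rho^2\rho_x\equiv0$. Hence $\eta_3$ can be chosen so that the self-adjoint series $S_0$ with this symbol satisfies
\[
D_tS_0+S_0\Phi+\Phi^\dagger S_0=O(D^{-3}).
\]
Choose $c\in\{1,i\}$ such that $\re(c\Lambda_0)$ is not identically zero, and put $S=cS_0\Lambda+\bar c\Lambda^\dagger S_0$. This series is self-adjoint, its leading coefficient is $2g\re(c\Lambda_0)$, and
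\[
D_tS+S\Phi+\Phi^\dagger S=O(D^{n-3})+O(D)=O(D^{n-3}).
\]
So it satisfies eqs.~\eqref{I}--\eqref{III}. Steps 4 and 5 then give condition (b) of Theorem~\ref{T1} on the whole time interval, and (a) follows. \qed

\medskip
We close this section with two examples.

\medskip\noindent{\bf Example 1.} The order three is optimal. Take $\beta=\gamma=1$, $\Gamma=0$ and any non-constant $K=K(x)$ in eq.~\eqref{vc}, with $\rho$ and $j$ now formed from $\psi$. Let $P=|\psi_x|^2+\frac32\rho j+\frac12\rho^3$ be the energy density of the DNLSE. Since $D_t\rho=-D(2j+\frac32\rho^2)$, we have
\[
D_tP\equiv(2j+\tfrac32\rho^2)D(K\rho)\equiv K\rho\,D_t\rho .
\]
So $P-\frac12K\rho^2$ is a conservation law of order two. This $K$ is not in the list \eqref{list}, so there is no law of higher order.

\medskip\noindent{\bf Example 2.} If $K=\Gamma=0$, a law of order at least three exists only when $\beta=\beta(t)$ and $\gamma/\beta$ is constant. Thus the equations of \cite{RC} with $x$-dependent $\beta$ or $\gamma$ have no such law.

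Next take $\beta=\gamma=1$, $\Gamma=0$, and add a real potential term $V\psi$ to eq.~\eqref{vc}. By Theorem~\ref{T1}, such a law exists exactly when $K_{xx}=0$ and $V_x=K_t+2KK_x$. In particular, for $K=0$ even a linear potential destroys all the higher laws.

\section{Two kinds of rogue waves of the VCDNLSE}

Take the coefficients \eqref{list} on the whole plane. After a reflection of $x$ we may assume that $r>0$. Every solution $Q$ of the DNLSE gives the solution
\begin{equation}\label{sol}
\psi=\frac1{\sqrt{rw}}\exp\Big(i\,\frac{c_1x^2+2c_0x-c_0^2\tau}{4w}\Big)\,Q\Big(\frac{x-c_0\tau}{w},\frac\tau w\Big)
\end{equation}
of eq.~\eqref{vc}. Indeed, in the notation of eq.~\eqref{tr}, $p=p(t)$, $X_{xx}=0$ and
\begin{gather*}
T_t=\beta X_x^2=\gamma p^2X_x,\qquad X_t=-2\beta\phi_xX_x,\qquad \phi_t=-\beta\phi_x^2,\\
K=\gamma\phi_x,\qquad \Gamma=-p_t/p-\beta\phi_{xx}.
\end{gather*}
No division by $\beta$ occurs, so eq.~\eqref{sol} remains valid when $\beta$ has zeros.

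The list \eqref{list} has two arbitrary functions. The family of \cite{XHW} is the part of it on which $pT_t$ is constant. Transformations without this constraint are contained in \cite{MS}. What Theorem~\ref{T2} adds is that, for $\beta\gamma\ne0$, there are no further integrable media in which to design waves.

\medskip\noindent{\bf Case 1) Vanishing boundary condition.}
For each $v>0$ the DNLSE has a rational traveling wave with $|Q|^2=4v/[1+v^2(X-vT)^2]$ \cite{KN,XHW11}. It gives
\begin{equation}\label{first}
|\psi|^2=\frac{4v}{rw}\Big[1+\frac{v^2\big(x-(c_0+v)\tau\big)^2}{w^2}\Big]^{-1}.
\end{equation}

(a) The height and the width can be prescribed independently. Let $a(t)$ and $w(t)$ be smooth and positive, with $w(0)=1$. Take $v=c_1=1$, $c_0=-1$, $\beta=w_t$ and $r=4/(a^2w)$. Then $|\psi|^2=a^2/(1+x^2/w^2)$. This is a rogue wave with vanishing boundary condition whenever $a\to0$ as $|t|\to\infty$.

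(b) Suppose that $\beta\gamma\neq0$, $\Gamma=0$, and the equation has a law of order at least three. By Theorem~\ref{T2}, $r$ is constant and $w$ is monotone. So the peak intensity $4v/(rw)$ is monotone in $t$, and eq.~\eqref{first} is never a rogue wave. A rogue wave of this kind therefore needs gain and loss, or a zero of $\beta\gamma$.

(c) A change of sign of the dispersion is enough. The equation
\[
i\psi_t+2t\psi_{xx}+\frac{t(x-1)}{1+t^2}|\psi|^2\psi+2it(|\psi|^2\psi)_x=0
\]
corresponds to $r=c_1=1$ and $c_0=-1$, and it has no gain or loss. With $v=1$ it has a solution with
\[
|\psi|^2=\frac{4(1+t^2)}{(1+t^2)^2+x^2}.
\]
This wave decays in all directions of the $(x,t)$ plane and has mass $4\pi$ at every time. The first kind of rogue wave in \cite{XHW} relies instead on $\Gamma\ne0$.

\medskip\noindent{\bf Case 2) Non-vanishing boundary condition.}
Let $Q$ be a rogue wave of the DNLSE of any order, scaled so that $|Q|\to1$ at infinity \cite{GLL,YCY}. With $c_0=c_1=0$ and $r=a(t)^{-2}$, eq.~\eqref{sol} gives
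\[
|\psi(x,t)|=a(t)\,|Q(x,\tau(t))| .
\]
The background $a(t)$ and the clock $\tau(t)$ are both arbitrary, whereas the corresponding solutions of \cite{XHW} have $a$ proportional to $1/|\tau_t|$.

For instance, take $a=1$ and the first order wave, whose peak $3$ lies at the origin. Then the background is constant, there is no gain, and the full peak occurs at each zero of $\tau$. Similar management of rogue waves is known for the cubic equation \cite{Yan}.

\section{Conclusions}

For derivative nonlinear Schr\"odinger equations with arbitrary smooth coefficients, DI is equivalent to the existence of one local conservation law of order at least three. This order cannot be lowered. The criterion is explicit, and it treats the three classical types together. For the VCDNLSE it is solved by the list \eqref{list}, which also contains every equation with a symmetry of order at least four. The list separates the rogue wave profiles that the transformation can produce from those it cannot.

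The classification concerns local conservation laws and symmetries. It says nothing about Lax pairs that generate neither, and it does not cover points where $\beta=0$ or $\gamma_1=\gamma_2$. We do not claim that the order four for symmetries is optimal.

\end{document}
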